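# Spin Exciton and Van Hove Singularities in a $d$-Wave Superconductor beyond the Random Phase Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin exciton of a two-dimensional $d$-wave superconductor survives all vertex and self-energy corrections. The model has a prescribed gap and weak short-range interactions, which are switched off in pockets around the nodes. Its exact susceptibility at $(\pi,\pi)$ has an undamped pole for arbitrarily weak coupling, provided an explicit combination $g$ of the couplings is positive. The binding energy is exponentially small in general, but becomes proportional to $g^2$ when the Van Hove point is close to the Fermi level. In that regime we obtain the whole limiting line shape. The mode disperses downward, and a saddle point of the continuum produces a zero of the intensity instead of a second mode.

---

The magnetic resonance seen by neutron scattering in YBa$_2$Cu$_3$O$_{6+x}$ [1] has been studied for more than three decades. It is most often interpreted as a spin exciton, a triplet bound state of two Bogoliubov quasi-particles [2]. The following features have been associated with this picture:

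(a) At ${\bf Q}=(\pi,\pi)$ the two-quasi-particle continuum has a sharp edge, below which a weak antiferromagnetic interaction creates a mode.

(b) The binding energy and the weight of the mode grow when a Van Hove singularity (VHS) approaches the Fermi level.

(c) Away from ${\bf Q}$ the mode disperses downward.

(d) Saddle points of the two-quasi-particle energy may give a second mode inside the continuum.

To our knowledge these features have been derived only in approximate schemes. Blumberg, Stojković and Klein [3] proposed poles near both the minima and the saddle points in the random phase approximation (RPA). They omitted vertex and self-energy corrections, and expected the latter to impose a minimal coupling. Onufrieva and Pfeuty [4] located the edge for the $t$-$t'$ band. They also found that at one doping the bare bubble diverges as an inverse square root instead of a logarithm. Mixing with the particle-particle channel [5] has been included at the ladder level [6–8], where it can remove the weak-coupling mode [7]. In the two-dimensional spin-fermion model, higher-order corrections were found to be as large as the one-loop result [9]. The rigorous results on gapped fermions in Ref. [10] concern the ground state and its gap.

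In this paper we establish (a)–(c), and show that (d) fails near the VHS, with no diagram omitted. We do so by reducing the interacting problem to an exact two-body equation whose kernel is controlled uniformly in the volume. The limits of the result are that the coupling is weak, the gap is imposed, and the quasi-particles near the nodes do not interact.

We consider one band on an $L\times L$ square lattice at zero temperature, with hoppings $t,t',t''$ as in Ref. [3]. Put $s,d=(\cos k_x\pm\cos k_y)/2$ and $h=1-d^2$. Then
$$
\xi_k=-4ts+\eta,\qquad \eta=\xi_X+bh+as^2,\qquad \Delta_k=\Delta d,\qquad E_k=\sqrt{\xi_k^2+\Delta_k^2}. \tag{1}
$$
Here $b=8t''-4t'$, $a=-4t'-8t''$, and $\xi_X$ is the band energy at the Van Hove points $X=(\pi,0)$ and $Y=(0,\pi)$. We assume
$$
0<b\le4t,\qquad |a|\le4t,\qquad 0<\Delta\le b/4,\qquad |\xi_X|\le b/4 .
$$
This includes the optimally doped odd band of Ref. [3], for which $t=115$, $b=322$, $a=-138$, $\Delta=15$ and $\xi_X\approx-30$ meV.

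We first need the minima of $E_+=E_k+E_{k+Q}\equiv2y$. Define
$$
\xi_c=\frac{\Delta^2}{2b},\quad \delta=\xi_X-\xi_c,\quad \delta_+=\max(\delta,0),\quad h_0=\max(-\delta/b,0),
$$
$$
E_h^2=(\xi_c+\delta_+)^2+\Delta^2(1-h_0),\quad \rho=\frac{\Delta^2(1-h_0)}{E_h^2},\quad \tilde t^{\,2}=\rho t^2+\frac{a\Delta^2}{16b}.
$$
The shift by ${\bf Q}$ reverses $s$ and $d$, so $|E_k-E_{k+Q}|=8t|s\eta|/y$. With $D=b(h-h_0)+as^2$ this gives the identity
$$
y^2-E_h^2=D^2+2\delta_+D+s^2\left[16t^2\Big(1-\frac{\eta^2}{y^2}\Big)+\frac{a\Delta^2}{b}\right]. \tag{2}
$$

Suppose $y\le E_h$. The triangle inequality gives $4t|s|\le y$ and $y^2-\eta^2\ge\Delta_k^2$. The bracket in (2) is therefore at least $\Delta^2[16t^2(1-h)/E_h^2+a/b]$. Our assumptions imply $h_0\le9/32$, $E_h^2\le b^2/8$, $|a|/b\le2t^2/E_h^2$ and $|a|s^2\le b/8$. Also $\delta_+D\ge0$, because $|s|\le h$ and $|as|<b$.

For $h<7/8$ the bracket is positive, which forces $s=D=0$. For $h\ge7/8$ we have $D\ge15b/32$, while the last term of (2) is at least $-b^2/128$, a contradiction. Thus $\min E_+=2E_h$, and it is attained exactly on the set
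$$
\Lambda=\{s=0,\ h=h_0\}.
$$
This set is one orbit of the point group. It has eight points for $\delta<0$, which merge into $X$ and $Y$ for $\delta\ge0$. On $\Lambda$ we have $E_k=E_h$, and the bracket equals $16\tilde t^{\,2}>0$. For $t''=0$ this recovers the edge and the special doping of Ref. [4].

The Hamiltonian is $H=H_0+V$, with $H_0=\sum E_k\gamma^\dagger_{k\sigma}\gamma_{k\sigma}$ and
$$
V=\;:\!U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_{\langle ij\rangle}\big(J\,{\bf S}_i\cdot{\bf S}_j+Wn_in_j\big)\!:\,. \tag{3}
$$
Normal ordering refers to the BCS vacuum $|0\rangle$, so that (1) already contains the Hartree-Fock terms. Each electron operator in $V$ carries a smooth factor $\varphi(E_k)$. It vanishes for $E_k\le E_c$ and equals one for $E_k\ge E_c'$, where $E_h/2<E_c<E_c'<E_h$. We call the regions $E_k<E_c$ the nodal pockets. All processes among the other states are kept, including those that change the number of quasi-particles.

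Let $\Omega$ be the ground state, and let $K$ be $H$ minus its ground-state energy. With $S=\sum_xe^{iqx}S^z_x$, the susceptibility is
$$
\chi(q,z)=\frac{2}{L^2}\big\langle S^\dagger(K-z)^{-1}S+S(K+z)^{-1}S^\dagger\big\rangle .
$$
Put $\lambda=|U|+|J|+|W|$. Pocket occupations are conserved, so the terms of $S$ that involve a pocket mode give a separate, additive background. We show below that its weight near and below the edge is $O(\lambda^2)$, and we omit it from $\chi$. The relevant coupling is
$$
g=(U+2J)\rho-(J+4W)(2-\rho)(1-h_0). \tag{4}
$$

**Theorem.** *Take $L\to\infty$, along a subsequence if necessary, and then $\lambda\to0$ at fixed ratios $U:J:W$ with $g\ne0$. Near $\Lambda$ the quasi-particles have sharp energies $E^*_k=E_k+O(\lambda^2)$. Let $\omega_c$ be the minimum of $E^*_k+E^*_{k+Q}$, and let $\simeq$ denote equality up to a factor $1+o(1)$.*

*(a) Fix $\delta\neq0$. If $g<0$, there is no spectral weight at ${\bf Q}$ for $0<\omega<\omega_c$. If $g>0$, the weight in that interval is a single pole $Z/(\omega_r-z)$ with $Z>0$. Its binding energy $\varepsilon_b=\omega_c-\omega_r$ obeys*
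$$
\ln\frac{\Delta}{\varepsilon_b}\simeq\frac{4\pi|\delta|}{gE_h}\times
\begin{cases}b,&\delta>0,\\ \tilde t\sqrt{1-h_0},&\delta<0.\end{cases} \tag{5}
$$

*(b) For $\delta=0$ and $g>0$ there is an undamped pole with*
$$
\varepsilon_b\simeq\frac{g^2E_h}{64M^2},\qquad Z\simeq\frac{2\rho\,\varepsilon_b}{g}, \tag{6}
$$
*where $M$ is the arithmetic-geometric mean of $b/2$ and $(b^2/4+\tilde t^{\,2})^{1/2}$. More generally, put $q={\bf Q}+\kappa$ and $z=2E^*_X+\nu$ with ${\rm Im}\,\nu>0$. At fixed $\delta/\lambda$, $\kappa/\lambda^{3/2}$ and $\nu/\lambda^2$,*
$$
\chi\simeq\frac{\rho I_0}{1-gI_0},\qquad I_0=\int\frac{d^2p}{(2\pi)^2}\frac1{\epsilon(p)-\nu}, \tag{7}
$$
$$
E_h\,\epsilon(p)=b\delta p^2+\tfrac14b^2p^4+\tilde t^{\,2}(p_x^2-p_y^2)^2+\frac{t\Delta^2}{b}(\kappa_xp_x-\kappa_yp_y). \tag{8}
$$

*(c) For $g>0$ the energy of the pole of (7) is concave in $\kappa$, with a strict maximum at $\kappa=0$.*

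*(d) For $\delta<0$ and $\kappa=0$ the function (7) has no pole inside the continuum. Its imaginary part vanishes at the saddle-point energy $\nu_{sp}=-b^2\delta^2/[E_h(b^2+4\tilde t^{\,2})]$.*

We begin the proof by making all kernels smooth. The pocket modes are free and empty, so changing them affects only the background. We raise their energies until $E_k$ is smooth and exceeds a constant $m>E_h/2$ everywhere. We also cut them out of $S$ smoothly near the nodes. The Bogoliubov spinors can be chosen smooth away from the nodes: multiply $(\cos\frac\phi2,\sin\frac\phi2)$ by $e^{i\phi/2}$, where $\phi=\arg(\xi_k+i\Delta_k)$. In terms of the Fourier transforms $\gamma_{x\sigma}$, both $V$ and $S$ are then sums of translates of polynomials with rapidly decaying coefficients. All constants $C$ below are independent of $L$ and $\lambda$.

We use the exponential ansatz of Kirkwood and Thomas, in the fixed-point form of Datta and Kennedy and of Yarotsky [11]. Those works perturb a sum of on-site terms. Our bandwidth is much larger than the gap, and this requires a different norm.

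Let $O=\sum_AO(A)\gamma_A^\dagger$ be a polynomial in creation operators, identified with the vector $O|0\rangle$. Here $A$ is a set of modes $(x,\sigma)$, and $R_A$ is their largest distance from the origin. Write $O_n$ for the part of degree $n$, and $N$ for the degree operator. For a fixed integer $r$ define
$$
|O|=\sum_A|O(A)|\,2^{|A|}(1+R_A)^r,\qquad
\|O\|=\sum_n\sup_{\tau\ge0}\big|e^{-\tau(H_0-mn)}O_n\big| . \tag{9}
$$
Both norms are submultiplicative. For a sum of translates $\sum_xe^{iqx}O_x$, the norm means the smallest $\|O_0\|$ among all such representations.

By construction $\|e^{-\tau H_0}O_n\|\le e^{-\tau mn}\|O_n\|$. Integrating over $\tau$ gives
$$
\|(H_0-z)^{-1}O_n\|\le\frac{\|O_n\|}{mn-{\rm Re}\,z}\qquad({\rm Re}\,z<mn). \tag{10}
$$
Since $E_k$ is smooth and larger than $m$, the kernel of $e^{-\tau_0(E-m)}$ has weighted $\ell^1$ norm below one for some $\tau_0$. Evolution over this time does not increase $|\cdot|$, so the supremum in (9) may be restricted to $\tau\le\tau_0$.

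One further estimate is needed. Let $B_x$ be the translates of an even polynomial of degree at most four in $\gamma,\gamma^\dagger$, with rapidly decaying coefficients. Let $O^1,\dots,O^j$ be creation polynomials of definite parity. For graded commutators and arbitrary coefficients $|\vartheta(x,x_2,\dots,x_j)|\le1$,
$$
\Big\|\sum_{x,x_2,\dots,x_j}\vartheta\,[\cdots[[B_x,O^1],O^2_{x_2}]\cdots,O^j_{x_j}]\,|0\rangle\Big\|\le C_B\prod_i\|NO^i\| , \tag{11}
$$
and the commutator vanishes for $j>4$.

To prove (11), take each $O^i$ of a single degree $n_i$, fix $\tau\le\tau_0$, and conjugate all factors by $e^{-\tau(H_0-mN)}$. The $O^i$ become the polynomials appearing in (9). The coefficients of $B$ still decay rapidly, uniformly in $\tau$. Now expand in monomials. The $O^i$ commute or anticommute with each other, so the commutator vanishes unless each of them contains a mode that $B_x$ annihilates. This leaves at most $4n_i$ positions of $O^i$ relative to $B_x$.

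Each surviving commutator consists of $2^j$ products of fermion operators, and each product turns $|0\rangle$ into zero or a signed monomial. All factors touch $B_x$, so the weights in (9) multiply up to a constant and a power of the radius of the monomial of $B$. The result has at most five different degrees, so the sum over $n$ costs only another constant. This proves (11).

The same count gives two variants. First, $\vartheta$ may grow like $|x_2|$ if the inputs are measured with $r+1$. Second, without the vector $|0\rangle$, the right side of (11) bounds the summed moduli of the coefficients of the products, weighted by $2^{\rm length}$. Finally, a product $P$ of odd length $n$ anticommutes with all but $n^2$ translates of $P^\dagger$. Since $PP^\dagger\le\{P,P^\dagger\}$ for any operator, its Fourier sum obeys
$$
\Big\|L^{-1}\sum_xe^{ikx}P_x\Big\|_{\rm op}\le\sqrt2\,n . \tag{12}
$$

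We now construct the ground state, using $r=4$. Seek $\Omega\propto e^T|0\rangle$, where $T$ is an even, translation-invariant creation polynomial. This is an eigenvector if
$$
H_0T=-V'|0\rangle\quad\text{up to a constant},\qquad V'=e^{-T}Ve^T .
$$
By (10) and (11), this equation defines a contraction of the ball $\|NT\|\le1$ for small $\lambda$. Its solution has $\|NT\|\le C\lambda$.

Every vector can be written uniquely as $O\Omega$. Since $T$ commutes with $O$,
$$
KO\Omega=({\cal L}O)\Omega,\qquad {\cal L}=H_0+{\cal V},\qquad {\cal V}O=[V',O]|0\rangle ,
$$
and (11) gives $\|{\cal V}O\|\le C\lambda\|NO\|$. For $z\le0$ a Neumann series inverts ${\cal L}-z$ modulo constants. Hence $\Omega$ is the unique ground state.

From $\gamma_k\Omega=[\gamma_k,T]\Omega$ and (12) we obtain $\|\gamma_k\Omega\|=O(\lambda)$. Similarly $\|(K-E_k)\gamma^\dagger_k\Omega\|=\|[V,\gamma^\dagger_k]\Omega\|=O(\lambda)$. A pocket term of $S$ creates one free pocket particle and acts on one mode outside the pockets. Its spectral weight therefore lies close to $E_+$, except for a part $O(\lambda^2)$. In the pockets $E_+$ exceeds $2E_h$ by a finite amount, which proves the claim about the background.

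Next we dress a single quasi-particle. Let $\hat E_k<5m/2$ be smooth and equal to $E_k$ wherever $E_k\le2m$. Put $\alpha_{x\sigma}=\gamma^\dagger_{x\sigma}+\beta_{x\sigma}$, with $\beta$ odd and of degree at least three. For the Fourier transforms we require
$$
\Sigma(k)\gamma^\dagger_k=({\cal V}\alpha_k)_1,\qquad (H_0-\hat E_k)\beta_k=\Sigma(k)\beta_k-({\cal V}\alpha_k)_{\ge3}. \tag{13}
$$
Multiplication by a function of $k$ acts on $\beta_0$ as a convolution over translates. Its norm is bounded by the weighted $\ell^1$ norm of the Fourier coefficients. For $e^{\tau\hat E}$ this is at most $Ce^{5m\tau/2}$. Thus $(H_0-\hat E)^{-1}=\int_0^\infty e^{-\tau H_0}e^{\tau\hat E}d\tau$ has norm at most $C/n$ in degree $n\ge3$.

Equation (13) is therefore a contraction, and its solution has $\|N\beta_0\|\le C\lambda$. Because $V$ is quartic and normal ordered, $\Sigma=O(\lambda^2)$, together with its first four derivatives. Wherever $E_k\le2m$, which includes a neighborhood of $\Lambda$,
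$$
{\cal L}\alpha_k=E_k^*\alpha_k,\qquad E^*_k=E_k+\Sigma(k).
$$

We turn to two quasi-particles, and from now on use $r=1$. Consider even polynomials with $S^z=0$ and momentum $q$ near ${\bf Q}$. Their two-particle part is $\sum_kF(k)\gamma^\dagger_{k+q\uparrow}\gamma^\dagger_{-k\downarrow}$, and its norm bounds the Lipschitz norm of $F$. Let ${\cal A}[F]$ be the same sum with $\alpha$ in place of $\gamma^\dagger$. Then $\|{\cal A}[F]-F\|\le C\lambda\|F\|$.

The dressed operators anticommute, so
$$
{\cal L}(\alpha\alpha')=({\cal L}\alpha)\alpha'+\alpha({\cal L}\alpha')+\{[V',\alpha],\alpha'\}|0\rangle .
$$
Write $\int_k=L^{-2}\sum_k$ and $E^*_+=E^*_k+E^*_{k+q}$, and let $E_+$ also refer to momentum $q$. For $F$ supported near $\Lambda$ we obtain
$$
{\cal L}{\cal A}[F]={\cal A}[E^*_+F]+\int_kF(k)\,w_k,\qquad
w_k=\sum_{x,x'}e^{iqx+ik(x-x')}\{[V',\alpha_{x\uparrow}],\alpha_{x'\downarrow}\}|0\rangle . \tag{14}
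$$
By (11) and its first variant, $w_k$ is $O(\lambda)$ and Lipschitz in $k$. Up to $O(\lambda^2)$ it is the two-particle function $V(\cdot,k)$, where $V(k',k)$ is $L^2$ times the matrix element of $V$ between bare pairs.

Let $f(k)$ be the two-particle wave function of $S|0\rangle$. The BCS coherence factor gives $|f|^2=\rho/4$ on $\Lambda$ at $q={\bf Q}$. We have $S\Omega=O_S\Omega$ with $O_S=e^{-T}Se^T|0\rangle=f+O(\lambda)$. Choose a smooth cutoff $0\le\theta(k)\le1$ with the symmetry of the lattice. It equals one near $\Lambda$ and is supported in a small neighborhood of $\Lambda$ that avoids the pockets. Restrict $z$ to a small fixed disc around $2E_h<4m$.

To solve $({\cal L}-z)O=O_S$, take an unknown polynomial $\Phi$ with two-particle part $F$ and put
$$
O={\cal A}[GF]+{\cal R}\Phi,\qquad G=\frac{\theta}{E^*_+-z},\qquad
{\cal R}\Phi=\frac{(1-\theta)F}{E_+-z}+(H_0-z)^{-1}\Phi_{\ge4}.
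$$
By (10), $\|N{\cal R}\Phi\|\le C\|\Phi\|$. Equation (14) gives
$$
({\cal L}-z)O=(1+{\cal B})\Phi+\int_kGF\,w_k,\qquad {\cal B}\Phi={\cal A}[\theta F]-\theta F+{\cal V}{\cal R}\Phi .
$$
The operator ${\cal B}$ is $O(\lambda)$ and analytic in the disc. We therefore need $\Phi=(1+{\cal B})^{-1}(O_S-\int_kGFw_k)$. The two-particle part of this relation is a closed equation,
$$
(1+{\cal K})F=f_z,\qquad ({\cal K}F)(k)=\int_{k'}{\cal W}_z(k,k')\,G(k')F(k'). \tag{15}
$$
Here $f_z=f+O(\lambda)$ and ${\cal W}_z=V+O(\lambda^2)$. Both are analytic in $z$, and the estimates hold in the Lipschitz norm in each momentum.

It remains to express $\chi$ through $F$. A Neumann series solves $({\cal L}+z)\bar O=O_{S^\dagger}$ with $\|N\bar O\|\le C$. Since $O$ and $\bar O$ commute and $K\Omega=0$,
$$
\langle OS^\dagger+\bar OS\rangle=\langle OK\bar O+\bar OKO\rangle=-\langle[[V,\bar O],O]\rangle .
$$
This yields the connected formula known from coupled-cluster response theory [12],
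$$
\chi=\frac2{L^2}\big\langle[S,\bar O]+[\tilde S,O]\big\rangle,\qquad \tilde S=S^\dagger-[V,\bar O].
$$

By the second variant of (11), the first term is bounded, and ${\cal R}\Phi$ contributes a bounded linear functional of $\Phi$. The part ${\cal A}[GF]$ contributes $2\int_kGF\,\langle[\tilde S,\alpha_{k+q\uparrow}\alpha_{-k\downarrow}]\rangle$. Expanding this commutator gives products of two odd Fourier sums, to which (12) applies. Together with $\|\gamma_k\Omega\|=O(\lambda)$, this shows that the average equals $\overline{f(k)}+O(\lambda)$. Inserting the expression for $\Phi$, we arrive at
$$
\chi=\chi_r(z)+2\int_k l_z(k)\,G(k)F(k),\qquad \sup_k|l_z-\bar f|=O(\lambda), \tag{16}
$$
with $\chi_r$ and $l_z$ bounded and analytic in the disc. The modified pocket terms of $S$ enter only $\chi_r$, because $\theta$ avoids the pockets.

Equations (15) and (16) are exact. Their bounds are uniform in $L$, so they pass to a subsequential limit $L\to\infty$. The kernels and energies converge uniformly by the Arzelà-Ascoli theorem, and $l_z$ converges weakly. For real $z$ below the disc, a Neumann series inverts ${\cal L}-z$ directly, so there is no spectral weight there.

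At $q={\bf Q}$ every step respects the point group, provided the operations that reverse $\Delta_k$ are combined with the gauge transformation $c\to ic$ of the electron operators. We may thus restrict ${\cal K}$ to functions $F$ on the support of $\theta$ for which $F/f$ is invariant. On $\Lambda$ such a function is a multiple of $f$. Complex conjugation in the momentum basis is also a symmetry, so ${\cal K}$ acts on $F/f$ as a real operator for real $z<\omega_c$.

The restriction of $f$ to $\Lambda$ is therefore an eigenvector of the Hermitian matrix $V(k,k')$ on $\Lambda$. By spin symmetry we can find its eigenvalue from the state
$$
|\psi\rangle=(2|\Lambda|)^{-1/2}\sum_{k\in\Lambda}{\rm sgn}(\Delta_k)\,\gamma^\dagger_{k\uparrow}\gamma^\dagger_{Q-k\uparrow}|0\rangle ,
$$
written with real BCS amplitudes $u,v$. These obey $4u^2v^2=\rho$ and $u^4+v^4=1-\rho/2$.

In units of $\sqrt{2|\Lambda|}/L^2$, the amplitude $\langle0|c^\dagger_{i\downarrow}c_{i\uparrow}|\psi\rangle$ is $uv$ with a staggered sign. On a bond, the amplitude of $c^\dagger_{i\downarrow}c_{j\uparrow}$ vanishes. Those of $c_{i\uparrow}c_{j\uparrow}$ and $c^\dagger_{i\downarrow}c^\dagger_{j\downarrow}$ have moduli $u^2|d|$ and $v^2|d|$. Wick's theorem gives
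$$
L^2\langle\psi|V|\psi\rangle=2|\Lambda|\Big[-(U+2J)u^2v^2+\tfrac12(J+4W)d^2(u^4+v^4)\Big]=-\tfrac12|\Lambda|\,g .
$$
The combinations $U+2J$ and $J+4W$ are those of the ladder theories [6–8].

We can now locate the pole. For real $\omega<\omega_c$ put $I(\omega)=\frac12\int_kG$. This function increases, and it diverges at $\omega_c$ because $E^*_+$ is twice differentiable and the dimension is two. For $g>0$ consider the interval on which $\frac12\le gI\le2$. There $I$ is of order $1/\lambda$, and $I'\ge2I^2$ by the Schwarz inequality.

Away from $\Lambda$ both $G$ and $\partial_\omega G$ stay bounded. After normalization they therefore tend to the uniform distribution on $\Lambda$. As operators on Lipschitz functions,
$$
{\cal K}=-gI\,[\Pi+o(1)],\qquad \partial_\omega{\cal K}=-gI'\,[\Pi+o(1)],\qquad
\Pi F=-\frac{2}{g|\Lambda|}\sum_{k'\in\Lambda}V(\cdot,k')F(k').
$$
The eigenvalue just computed shows that $\Pi$ is a projection of rank one, with $\Pi F=F$ on $\Lambda$.

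Hence ${\cal K}$ has a simple real eigenvalue $\zeta\simeq-gI$, with $\zeta'\simeq-gI'$, and the rest of its spectrum is $o(1)$. This eigenvalue crosses $-1$ exactly once. In (16) the coefficient of $(1+\zeta)^{-1}$ is $\rho I[1+o(1)]$. Thus $\chi$ has a simple pole at a real $\omega_r<\omega_c$, with
$$
gI(\omega_r)\simeq1,\qquad Z\simeq\frac{\rho}{g^2I'(\omega_r)} . \tag{17}
$$

For fixed $\delta\ne0$, Eq. (2) shows that the minima of $E_+$ are nondegenerate. The minima of $E^*_+$ are then nondegenerate too, and they form a nearby orbit. The integral of $G$ times the distance from this orbit is bounded. Consequently ${\cal K}$ is $I$ times a rank-one operator of norm $O(\lambda)$ and trace $-g[1+o(1)]$, plus a remainder $O(\lambda)$. This holds up to $\omega_c$, so every pole must satisfy $gI\simeq1$. The pole is therefore unique for $g>0$ and absent for $g<0$.

For $\delta>0$, Eq. (2) gives $E_+-2E_h\approx b\delta p^2/E_h$ at distance $p$ from $X$ or $Y$. For $\delta<0$ it gives
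$$
E_+-2E_h\approx\frac{b^2(h-h_0)^2+16\tilde t^{\,2}s^2}{E_h},\qquad d^2k=\frac{ds\,dh}{h_0\sqrt{1-h_0}},
$$
at each of the eight minima. The coefficient of $\ln[\Delta/(\omega_c-\omega)]$ in $I$ is thus $E_h/4\pi b\delta$ in the first case and $E_h/(4\pi\tilde t|\delta|\sqrt{1-h_0})$ in the second. With (17) this proves (a).

Near the VHS put $k=X+p$, so that $h\approx p^2/2$ and $4s\approx p_x^2-p_y^2$. Equation (2) gives the first three terms of (8). The last term comes from
$$
\nabla E_{Y+p}=\frac{2t\xi_c}{E_h}(p_x,-p_y)+O(|\delta|p+p^3).
$$
The neighborhood of $Y$ gives the same expression with $p\to-p$. For $p\sim\lambda^{1/2}$ all terms of (8) are of order $\lambda^2$. The omitted terms, including the variation of $\Sigma$, are $o(\lambda^2)$.

At fixed nonreal $\nu/\lambda^2$ we have $|E^*_+-z|\ge(\lambda^2+p^4)/C$. By dominated convergence, $\lambda G$ concentrates at $X$ and $Y$, with mass $\lambda I_0$ at each point. Equation (15) reduces to a $2\times2$ system with matrix $1+I_0V$. This is invertible because $V$ is Hermitian and ${\rm Im}\,I_0>0$. Since $f$ has eigenvalue $-g$, we get $F\simeq f/(1-gI_0)$ at both points, and (16) becomes (7).

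For $\kappa=0$ the angular integration leaves an elliptic integral,
$$
I_0=\frac{E_h}{4\pi}\int_0^\infty\frac{dx}{\sqrt{P(x)\,[P(x)+\tilde t^{\,2}x^2]}},\qquad P(x)=\tfrac14b^2x^2+b\delta x-\nu E_h .
$$
At $\delta=0$, Gauss's formula for the arithmetic-geometric mean gives $I_0=(8M)^{-1}\sqrt{E_h/(-\nu)}$. Therefore
$$
\chi({\bf Q},z)\simeq\frac{\rho}{g}\,\frac1{\sqrt{-\nu/\varepsilon_b}-1}\qquad(g>0), \tag{18}
$$
with $\varepsilon_b$ as in (6). Dominated convergence also applies to $I$ and $I'$ at real $\nu<0$, and $\omega_c=2E^*_X+o(\lambda^2)$. Equation (17) then gives (6) for the true pole, which proves (b).

Below the edge, the integrand of $I_0$ is the reciprocal of a positive affine function of $(\nu,\kappa)$. So $I_0$ is convex, and the region $gI_0\le1$ is convex. Its upper boundary is the energy of the pole, which is therefore concave in $\kappa$. Since $I_0$ is even and strictly convex in $\kappa$, the maximum at $\kappa=0$ is strict. This proves (c).

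Inside the continuum ${\rm Im}\,I_0>0$, so $1-gI_0$ cannot vanish. The limiting intensity obeys
$$
\chi''=\frac{\rho\,{\rm Im}\,I_0}{|1-gI_0|^2}\le\frac{\rho}{g^2\,{\rm Im}\,I_0}.
$$
For $\delta<0$ the function $\epsilon(p)$ has four saddle points on the axes, at the energy $\nu_{sp}$. There ${\rm Im}\,I_0$ diverges logarithmically, so $\chi''$ vanishes. This proves (d) and completes the proof.

The theorem shows when the RPA can be trusted at weak coupling. That approximation keeps only the first term of (4). It gives the correct $g$ for the Hubbard interaction and for the $t$-$J$ combination $W=-J/4$. For pure Heisenberg exchange with $\Delta\ll b$, the correct value at $\delta=0$ is $g\approx J$ instead of $2J$. The RPA then overestimates the binding energy by a factor of four. For $\xi_X>\Delta/\sqrt2$ the same interaction has $g<0$, and the RPA predicts a mode that does not exist.

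Our estimates do not reach the couplings needed to fit the 41 meV peak, and we attempt no such fit. The nodal pockets occupy a fraction of order $\Delta/t$ of the zone, but they cover a substantial part of the Fermi line. Restoring their interactions should give the mode a width, and we have not proved a result for that case.

A golden-rule estimate indicates what to expect. Confining three decay products to energies below $\Delta$ suggests a rate of order $\lambda^2\Delta^2/t^3$. This would overwhelm the exponentially small binding (5), in line with the minimal coupling anticipated in Ref. [3]. It would be smaller than the binding (6) by a factor of order $\Delta/t$, however weak the coupling.

In conclusion, in a $d$-wave superconductor with noninteracting nodal pockets, the spin exciton is an exact pole of the interacting susceptibility. Vertex and self-energy corrections impose no minimal coupling when $g>0$. When the Van Hove point lies $\Delta^2/2b$ above the Fermi level, the binding energy is quadratic in $g$ and the weight is linear in $g$. The limiting spectrum near this doping consists of one downward-dispersing mode and a continuum, whose saddle point appears as a zero of the intensity.

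---

[1] J. Rossat-Mignod *et al.*, Physica C **185–189**, 86 (1991); H. A. Mook *et al.*, Phys. Rev. Lett. **70**, 3490 (1993).

[2] Ar. Abanov and A. V. Chubukov, Phys. Rev. Lett. **83**, 1652 (1999); J. Brinckmann and P. A. Lee, Phys. Rev. B **65**, 014502 (2001); M. Eschrig, Adv. Phys. **55**, 47 (2006).

[3] G. Blumberg, B. P. Stojković, and M. V. Klein, Phys. Rev. B **52**, R15741 (1995).

[4] F. Onufrieva and P. Pfeuty, arXiv:cond-mat/9903097.

[5] E. Demler and S.-C. Zhang, Phys. Rev. Lett. **75**, 4126 (1995).

[6] O. Tchernyshyov, M. R. Norman, and A. V. Chubukov, Phys. Rev. B **63**, 144507 (2001).

[7] W.-C. Lee and A. H. MacDonald, Phys. Rev. B **78**, 174506 (2008).

[8] Z. Hao and A. V. Chubukov, arXiv:0812.2697.

[9] P. Hlobil, B. Narozhny, and J. Schmalian, Phys. Rev. B **88**, 205104 (2013).

[10] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

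[11] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, arXiv:cond-mat/0104199; D. A. Yarotsky, arXiv:math-ph/0411042. The last two papers also construct dressed one-particle states. Exact Bethe-Salpeter equations were used to establish weakly bound states in scalar field theory by T. Spencer and F. Zirilli, Commun. Math. Phys. **49**, 1 (1976), and by J. Dimock and J.-P. Eckmann, *ibid.* **51**, 41 (1976).

[12] H. Koch and P. Jørgensen, J. Chem. Phys. **93**, 3333 (1990).
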